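\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Lyndon factorization of random words:\\ universality and exact rate of the stick-breaking approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lengths of the Lyndon factors of a random word of length $n$ whose letters may be dependent. First, the letters form a stationary sequence, whose law may vary with $n$, and which is strongly mixing at distances of order $n$. We prove that the rescaled factorization converges to uniform stick-breaking, and the ranked lengths to the Poisson--Dirichlet distribution, if and only if the probability that all the letters are equal tends to $0$. Secondly, for a class of sources that contains the independent, finite Markov and Gibbs sources, we compare the unscaled lengths, in their order, with discrete stick-breaking. When the comparison stops $b$ letters from the left end of the word, the total variation distance is
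\[
\frac{\Lambda(b)+O(1)}{b},
\]
where $\Lambda(b)$ is the first length at which the smallest possible word has probability at most $1/b$. For independent letters, $\Lambda(b)=\lceil\log_{1/p_1}b\rceil$, where $p_1$ is the probability of the smallest letter.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the way a long random word splits into Lyndon words. We first fix the vocabulary, for which \cite{Lothaire} is the standard reference. The alphabet $\A$ is a finite or countable totally ordered set. Words are compared in the lexicographic order $\prec$, a word being larger than its proper prefixes. We write $|w|$ for the length of $w$, and $w_{[i,j]}=w_i\dots w_j$ for a \emph{subword}, with the obvious meaning for half-open intervals. This subword \emph{occurs at position} $i$. An integer $d\in[1,|w|]$ is a \emph{period} of $w$ if $w_i=w_{i+d}$ whenever both sides are defined.

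\begin{defi}[Lyndon word]
A nonempty word is \emph{Lyndon} when each of its nonempty proper suffixes is larger than the word itself.
\end{defi}

\begin{theorem}[Chen, Fox and Lyndon, see {\cite[Theorem 5.1.5]{Lothaire}}]
Every word can be written in exactly one way as a concatenation of a nonincreasing sequence of Lyndon words.
\end{theorem}

We keep the term \emph{factor} for the terms of this sequence. The \emph{last} factor is the rightmost one. Two classical properties will be used \cite{Duval,Lothaire}:
\begin{itemize}
\item[(L1)] two occurrences of the same Lyndon word cannot overlap;
\item[(L2)] a factor of $w$ starts at position $i$ if and only if the suffix starting at $i$ is smaller than all the longer suffixes. In particular the last factor is the smallest nonempty suffix.
\end{itemize}

\begin{exa}
The factorization $\mathtt{1\cdot011\cdot00101\cdot0\cdot0}$ has its cuts after $0,1,4,9,10$ and $11$ letters. The two ends of the word count as cuts.
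\end{exa}

\subsection{Random words and their sources}

A \emph{source} is a stationary sequence $X=(X_i)_{i\ge1}$ of random letters, and our random word is $X_{[1,n]}$. We set $p(w)=\Prob(X_{[1,|w|]}=w)$, and call $w$ \emph{admissible} if $p(w)>0$. Subwords of admissible words are admissible. The strong mixing coefficients are
\[
\alpha(g)=\sup\left\{|\Prob(A\cap B)-\Prob(A)\Prob(B)|:\ j\ge1,\ A\in\sigma(X_i,\,i\le j),\ B\in\sigma(X_i,\,i>j+g)\right\}.
\]
In our first result the alphabet and the source may change with $n$. We then write $\alpha_n$ for $\alpha$, and we assume only that
\begin{equation}\label{mix}
\lim_n\alpha_n(\lfloor\varepsilon n\rfloor)=0\qquad\text{for every }\varepsilon>0.
\end{equation}

In our second result the source is fixed and $\A=\{\mathtt a_1\prec\mathtt a_2\prec\dots\}$ is finite or infinite. There is then an infinite word $\omega$ such that, for each $r$, $\omega_{[1,r]}$ is the smallest admissible word of length $r$. We set
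\[
x_r=p(\omega_{[1,r]}),\qquad \Lambda(b)=\min\{r:\ x_r\le 1/b\}.
\]

\begin{defi}[Regular source]
The source is \emph{regular} if $X_1$ is not almost surely constant and the following holds. There are a complex Banach space, bounded operators $(T_a)_{a\in\A}$ on it, a vector $\e$, a continuous linear form $\pi$, and constants $K$ and $\theta\in(0,1)$ such that, with $T_w=T_{w_1}\cdots T_{w_{|w|}}$ and $T=\sum_aT_a$,
\begin{itemize}
\item[(R1)] $p(w)=\pi T_w\e$ and $\norm{T_w}\le Kp(w)$ for every word $w$;
\item[(R2)] $\norm{T^g-\e\pi}\le K\theta^g$ for $g\ge0$;
\item[(R3)] $x_r\le Kx_{r+1}$ for $r\ge0$.
\end{itemize}
\end{defi}

\begin{exa}\label{examples}
The following sources are regular, provided $X_1$ is not constant.
\begin{enumerate}
\item \emph{Independent letters}, with $p_1=p(\mathtt a_1)\in(0,1)$. The space is $\mathbb C$ and $T_a=p(a)$. Here $\omega=\mathtt a_1\mathtt a_1\dots$ and $\Lambda(b)=\lceil\log_{1/p_1}b\rceil$.
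\item \emph{Finite irreducible aperiodic Markov chains.} The matrix $T_a$ is the transition matrix with all rows but row $a$ replaced by $0$, $\pi$ is the stationary law, and $\e=(1,\dots,1)$. The word $\omega$ is eventually periodic, and $\Lambda(b)=\kappa^{-1}\log b+O(1)$, where $-\kappa$ is the mean logarithm of the transition probabilities along its cycle.
\item \emph{Gibbs measures} of H\"older potentials on topologically mixing subshifts of finite type. Let $\varphi$ be the normalized potential. Then $T_a$ is the adjoint of the operator $F\mapsto e^{\varphi(a\,\cdot)}F(a\,\cdot)$ on H\"older functions (the value is $0$ where the transition is forbidden), $\e$ is the Gibbs measure, and $\pi$ is evaluation at the constant function $1$. Conditions (R1) and (R3) follow from bounded distortion and the Gibbs property, and (R2) is the Ruelle--Perron--Frobenius theorem \cite[Ch.~2--3]{PP}.
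\end{enumerate}
\end{exa}

\subsection{Main results}

Let $\Sigma_n\subset[0,1]$ be the set of cuts of $X_{[1,n]}$, divided by $n$. Let $(U_i)_{i\ge1}$ be independent and uniform on $[0,1]$, and let
\[
\Sigma=\{0,1\}\cup\{U_1U_2\cdots U_i:\ i\ge1\}
\]
be the uniform stick-breaking set. Its gaps, ranked by decreasing length, follow the Poisson--Dirichlet distribution $\mathrm{PD}(1)$ \cite{ABT03}. For mixing sources, the only obstruction to this limit is the obvious one.

\begin{theorem}\label{universal}
Under \eqref{mix}, the following statements are equivalent as $n\to\infty$:
\begin{itemize}
\item[(i)] $\Prob(X_1=X_2=\dots=X_n)\to0$;
\item[(ii)] $\Sigma_n$ converges in law to $\Sigma$, for the Hausdorff distance;
\item[(iii)] the lengths of the factors of $X_{[1,n]}$, ranked and divided by $n$, converge in law to $\mathrm{PD}(1)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cases}
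Statements (ii) and (iii) hold for every fixed source such that $\alpha(g)\to0$ and $X_1$ is not almost surely constant. For independent letters with a law $p^{(n)}$ depending on $n$, they hold if and only if $n\bigl(1-\max_ap^{(n)}(a)\bigr)\to\infty$.
\end{corollary}

No rate of mixing is required. For instance, the corollary covers all irreducible, aperiodic, positive recurrent Markov chains with at least two states \cite{Bradley}. On the other hand, mixing in the sense of ergodic theory is not enough, even in its strongest form.

\begin{prop}\label{counter}
There is a source $X_i=\Phi(\sigma^i\xi)$, with $\xi$ a two-sided sequence of fair coin tosses, $\sigma$ the shift and $\Phi$ measurable, for which (i) holds and (iii) fails.
\end{prop}

The Hausdorff distance ignores factors of length $o(n)$. For regular sources we can follow every factor, without rescaling. Call a factor \emph{terminal} if it is a prefix of $\omega$. By Lemma~\ref{terminal}, the terminal factors come last, and they are the factors of $\omega_{[1,\tau_n]}$, where $\tau_n$ is the length of the longest suffix of $X_{[1,n]}$ that is a prefix of $\omega$. For independent letters, $\tau_n$ is the length of the final run of $\mathtt a_1$. Let
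\[
n-\tau_n=S_0>S_1>S_2>\dots
\]
be the remaining cuts, read from right to left. \emph{Discrete stick-breaking} is the Markov chain $\hat S$ in which $\hat S_0$ has the law of $S_0$, and $\hat S_{i+1}$ is uniform on $\{0,\dots,\hat S_i-1\}$. Write $S^{b}$ and $\hat S^{b}$ for these sequences stopped at their first term in $[0,b]$, that term included.

\begin{theorem}\label{rate}
For a regular source and integers $2\le b\le n/2$, the total variation distance between the laws of $S^b$ and $\hat S^b$ is
\[
d_{TV}\bigl(S^{b},\hat S^{b}\bigr)=\frac{\Lambda(b)+O(1)}{b},
\]
with an implied constant that depends only on the source.
\end{theorem}

Since $\Lambda(b)$ has order $\log b$, the distance tends to $0$ as soon as $b\to\infty$, however slowly. To state the resulting limit theorem, extend $X$ to negative times. Let $\tau$ be the length of the longest suffix of $\dots X_{-1}X_0$ that is a prefix of $\omega$, and let $L$ be the number of factors of $\omega_{[1,\tau]}$.

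\begin{corollary}\label{ordered}
For a regular source, the lengths of the factors of $X_{[1,n]}$, read from right to left and divided by $n$, converge in finite-dimensional distributions to
\[
\bigl(\underbrace{0,\dots,0}_{L},\ 1-U_1,\ U_1(1-U_2),\ U_1U_2(1-U_3),\ \dots\bigr),
\]
with $L$ independent of $(U_i)_{i\ge1}$.
\end{corollary}

For independent letters, $\Prob(L=l)=(1-p_1)p_1^l$. For a binary Markov chain in which only $\mathtt{00}$ is forbidden, $\omega=\mathtt{0101}\dots$ and $L=\lceil\tau/2\rceil$.

\subsection{Context}

For equiprobable letters, the multiset of lengths is that of the degrees of the irreducible factors of a random polynomial over a finite field, when the size of the alphabet is a prime power. The Poisson--Dirichlet limit is then classical \cite{ABT93,DMP,Hansen}, and \cite{ABT93} also compares the large degrees, in total variation, with the long cycles of a uniform permutation. These results do not involve the order of the factors.

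The order was first taken into account by Zohoorian Azad and Chassaing. Their main theorem \cite[Theorem 1.2]{ZC} is Corollary~\ref{ordered} for independent letters with a fixed law. Their proof shuffles blocks of the word, and gives a Wasserstein error $O(n^{-1/2+\varepsilon}\log n)$ for the positions of the smallest blocks. More recently, Guerder \cite[Theorem 1.5]{Guerder} obtained the limit $\mathrm{PD}(1)$ for the cycles of the standardization of a word with independent letters, whose law may vary with $n$ subject to $\sup_n\max_ap^{(n)}(a)<1$. By the bijection of Gessel and Reutenauer \cite{GR}, these cycle lengths have the same law as the lengths of the Lyndon factors. We go beyond these two papers in two directions:
\begin{itemize}
\item Theorem~\ref{universal} removes independence. For independent letters it replaces the hypothesis of \cite{Guerder} by a necessary and sufficient one, and it keeps the order of the long factors;
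\item Theorem~\ref{rate} replaces the weak convergence of \cite{ZC} by an approximation in total variation, whose error is determined up to a bounded term in the numerator. To our knowledge it is new even for two equiprobable letters.
\end{itemize}

By (L2), cuts are record times, so Theorem~\ref{universal} is related to extreme value theory. Our division into blocks is the usual one \cite{Leadbetter}. The location and the value of the maximum of a strongly mixing process are studied in \cite{SS,DJL}, and the records of some dynamical systems in \cite{HT}. The sequence of suffixes is not strongly mixing, however, since each term determines the following ones. The main point is to rule out ties between long subwords (Lemma~\ref{noword}). For a fixed source, an estimate of this kind is due to Abadi and Saussol \cite{AS}.

For Theorem~\ref{rate}, the description of a source by operators follows Vall\'ee \cite{Vallee}. The prefix codes of Section~\ref{codes} are those behind Parry's description of $\beta$-expansions \cite{Parry} and Duval's algorithm \cite{Duval}. The use of a single dominant pole to count words avoiding a pattern goes back to Guibas and Odlyzko \cite{GO}.

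\section{Sketch of proofs}

\subsection{Lyndon factorization and minima of blocks}

Divide the word into $N$ blocks of equal length. By (L2), a block contains the start of a factor when its smallest suffix is smaller than those of all earlier blocks. We truncate the suffixes to a small multiple of $n$ letters and leave gaps between the blocks. The $N$ minima then become identically distributed and almost independent. If their law has no large atom, they are in uniform random order, which gives Theorem~\ref{universal}. A large atom would be a fixed word, of length of order $n$, that occurs with nonvanishing probability. We show that \eqref{mix} and (i) forbid this.

\subsection{Sliding the smallest suffix}

Fix the letters to the right of a cut $m$. The next cut to the left is the start of the smallest suffix of $X_{[1,m]}$. This suffix is usually identified by a Lyndon prefix $v$, only slightly longer than $\Lambda(m)$. The word $X_{[1,m]}$ then reads $u'vu$, where $u'$ and $u$ are subject to the same constraint: none of their nonempty suffixes is smaller than $v$. The words of length $i$ that obey this constraint have total weight $\lambda^iA$, up to an exponentially small error. Hence the weight of $u'vu$ depends essentially on $|u'|+|u|$ only, and $v$ can slide along the word. The next cut is therefore uniform, except that there is no room for $v$ in the last $\Lambda(m)$ positions. Stick-breaking visits $m$ with probability about $1/m$, and the total defect is about $\sum_{m>b}\Lambda(m)/m^2\sim\Lambda(b)/b$.

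\section{Statistical properties of long subwords}\label{stat}

The four lemmas of this section are proved in Section~\ref{appendix}. The first two serve for Theorem~\ref{universal}. We use \eqref{mix} in the following form, obtained by induction. If a fixed number of events depend on intervals of positions at mutual distance at least $\varepsilon n$, then the probability of their intersection is the product of their probabilities plus $o(1)$.

\begin{lemma}[Long runs]\label{runs}
Under \eqref{mix} and (i), $\sup_{a\in\A}p(a^{\lfloor\varepsilon n\rfloor})\to0$ for every $\varepsilon>0$.
\end{lemma}

\begin{lemma}[Long subwords]\label{noword}
Under \eqref{mix} and (i), for every $\varepsilon>0$,
\[
\sup_{|w|\ge\varepsilon n}\Prob\bigl(w\text{ occurs in }X\text{ at some position of }[1,n]\bigr)\to0 .
\]
\end{lemma}

The other two lemmas, like Sections~\ref{codes} and~\ref{proofrate}, concern a regular source. There $C,c>0$ and $\gamma\in(0,1)$ denote constants that depend only on the source and may change from line to line.

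\begin{lemma}[Basic estimates]\label{basic}
There is $\beta\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(a)] If $A$ depends on $X_{[1,i]}$, and $B$ on finitely many letters after position $i+g$, with $g\ge0$, then $\Prob(A\cap B)\le(1+C\theta^g)\Prob(A)\Prob(B)$. In particular $p(uv)\le Cp(u)p(v)$.
\item[(b)] $p(w)\le C\beta^{|w|}$ for all $w$. In particular $x_{r+j}\le C\beta^jx_r$ and $rx_r\le C$.
\item[(c)] For $m\ge b\ge2$, we have $0\le\Lambda(m)-\Lambda(b)\le C+C\log(m/b)$. For each $\eta>0$,
\[
\sum_{r\ge0}\bigl(1+|r-\Lambda(m)|\bigr)\,x_r\,e^{-\eta mx_r}=O_\eta(1/m).
\]
\end{itemize}
\end{lemma}

Let $\mathcal N_r$ be the set of words in which $\omega_{[1,r+1]}$ does not occur.

\begin{lemma}[Avoiding the smallest word]\label{avoid}
For all $i,r\ge0$, $\Prob(X_{[1,i]}\in\mathcal N_r)\le Ce^{-cix_r}$.
\end{lemma}

\section{Terminal factors and codes}\label{codes}

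If an admissible word $w$ is not a prefix of $\omega$, let $r(w)$ be the length of its longest common prefix with $\omega$. With $r=r(w)$ we have $w_{r+1}\succ\omega_{r+1}$, so that
\begin{equation}\label{larger}
w\text{ is larger than every word that begins with }\omega_{[1,r+1]},\text{ and than every prefix of }\omega.
\end{equation}
If $w$ is a prefix of $\omega$, possibly empty, we set $r(w)=\infty$, with $x_\infty=0$. A Lyndon word is \emph{nonterminal} if it is admissible and is not a prefix of $\omega$.

\begin{lemma}\label{terminal}
Let $w=w't$ be admissible, where $t$ is the longest suffix of $w$ that is a prefix of $\omega$. The factors of $w$ are those of $w'$, all nonterminal, followed by those of $t$, all terminal. In particular, if $r(w)<\infty$, the first factor $\ell$ of $w$ satisfies $r(\ell)=r(w)<|\ell|$.
\end{lemma}

\begin{proof}
Suppose that $w'$ ends with $s=\omega_{[1,i]}$, $i\ge1$. As $t$ is the smallest admissible word of its length, $st\preceq s\,\omega_{(i,i+|t|]}=\omega_{[1,i+|t|]}$. As $st$ is admissible, equality holds, which contradicts the choice of $t$. So the last factor of $w'$, if any, is nonterminal. By \eqref{larger}, so are the other factors of $w'$, which are at least as large. The first factor of $t$ is a prefix of $\omega$, and by \eqref{larger} so are the following ones. By \eqref{larger} again, the two factorizations concatenate into a nonincreasing one.
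\end{proof}

For a nonterminal Lyndon word $v$, let $\M_v$ be the set of words whose nonempty suffixes are all $\succeq v$. By (L2), these are the words whose factors are all $\succeq v$. The set $\M_v$ is a monoid containing $v$, and $\M_v\subset\mathcal N_{r(v)}$ by \eqref{larger}. Similarly, let $\M_\omega$ be the set of words with no nonempty suffix that is a prefix of $\omega$. Define
\[
\mathcal C_v=\{v\}\cup\{v_{[1,j)}a:\ 1\le j\le|v|,\ a\succ v_j\},\qquad
\mathcal C_\omega=\{\omega_{[1,j)}a:\ j\ge1,\ a\succ\omega_j\}.
\]
Each of these sets is a prefix code: none of its elements is a prefix of another. For $y=v$ or $y=\omega$, set
\[
W_i(y)=\sum_{u\in\M_y,\ |u|=i}T_u,\qquad D_y(z)=I-\sum_{u\in\mathcal C_y}z^{|u|}T_u .
\]

\begin{lemma}\label{renewal}
For $y=v$ or $y=\omega$, $\sum_{i\ge0}z^iW_i(y)=D_y(z)^{-1}$ as power series.
\end{lemma}

\begin{proof}
By (R1), $T_u=0$ unless $u$ is admissible. So it suffices to show that an admissible word lies in $\M_y$ if and only if it is a product of elements of $\mathcal C_y$; such a product decomposition is unique. A nonempty admissible word of $\M_y$ begins with an element of $\mathcal C_y$, and what remains is again in $\M_y$. Conversely, every nonempty suffix of a product begins with a nonempty suffix of a code word. For $y=v$, the latter is $\succeq v$, because $v$ is Lyndon and $v_{[i,j)}a\succ v_{[i,|v|]}\succeq v$. For $y=\omega$, it is not a prefix of $\omega$, because $\omega_{[i,j)}a\succ\omega_{[i,j]}\succeq\omega_{[1,j-i+1]}$.
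\end{proof}

\begin{prop}\label{pole}
For every nonterminal Lyndon word $v$, there are $\lambda_v\in\mathbb C$ and an operator $A_v$ such that, for all $i\ge0$,
\[
\norm{W_i(v)-\lambda_v^iA_v}\le C\gamma^i,\qquad \norm{W_i(v)}+\norm{\lambda_v^iA_v}\le Ce^{-cix_{r(v)}} .
\]
The constants do not depend on $v$.
\end{prop}

\begin{proof}
Let $r=r(v)$. The bound on $\norm{W_i(v)}$ follows from (R1) and Lemma~\ref{avoid}. Together with the first inequality, it gives the bound on $\norm{\lambda_v^iA_v}$, since $x_r\le1$. It also gives the first inequality, with $A_v=0$, when $r$ is less than a constant $r_0$. So we may assume that $r\ge r_0$, with $r_0$ large.

Fix $R>1$ with $R\beta<1$ and $R\theta<1$. All the estimates below are uniform on $|z|\le R$. In each of our codes, the words of length $j$ share their first $j-1$ letters, so their total probability is at most $C\beta^j$. The codes $\mathcal C_v$ and $\mathcal C_\omega$ have the same words of length at most $r$. Hence $D_v$ and $D_\omega$ are analytic on a neighbourhood of the disc, and $\norm{D_v-D_\omega}\le C(R\beta)^r$.

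If $u\in\M_\omega$ and $a\in\A$, then $au\in\M_\omega$ unless $au$ is a prefix of $\omega$. Thus $TW_{i-1}(\omega)-W_i(\omega)$ equals $0$ or $T_{\omega_{[1,i]}}$. It follows that the power series $J(z)=(I-zT)D_\omega(z)^{-1}$ is analytic on a neighbourhood of the disc too. With $G=J(D_v-D_\omega)$ we obtain
\[
D_v(z)^{-1}=\bigl(I-zT+G(z)\bigr)^{-1}J(z),\qquad \norm{G(z)}\le C(R\beta)^r .
\]

Let $P=T-\e\pi$. By (R2) and $\pi\e=1$, we have $T\e=\e$, $\pi T=\pi$, $P\e=0$ and $\norm{P^g}\le K\theta^g$ for $g\ge1$. So $(I-zP)^{-1}$ is bounded on the disc and fixes $\e$. For $r_0$ large, $H=(I-zP+G)^{-1}$ is therefore analytic and bounded, and
\[
\psi(z):=1-z\,\pi H(z)\e=1-z+O\bigl((R\beta)^r\bigr).
\]
The formula for the inverse of a rank one perturbation gives
\[
D_v(z)^{-1}=\Bigl(H(z)+\frac{z\,H(z)\e\,\pi H(z)}{\psi(z)}\Bigr)J(z).
\]
For $r_0$ large, $|\psi|\ge(R-1)/2$ on $|z|=R$. By Rouch\'e's theorem, $\psi$ has exactly one zero $z_v$ inside this circle, and it is simple. Also $z_v\ne0$, since $\psi(0)=1$. The residue theorem now yields $W_i(v)=z_v^{-i}A_v+O(R^{-i})$ for some operator $A_v$, uniformly in $v$.
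\end{proof}

\section{Proof of Theorem \ref{universal}}

The $k$-th longest gap of a compact set containing $0$ and $1$ is continuous for the Hausdorff distance, so (ii) implies (iii). A constant word has only factors of length $1$, so (iii) implies (i). We now assume (i) and prove (ii).

Fix integers $N,J\ge2$. Let $h=\lfloor n/N\rfloor$ and $g=\lfloor h/(4J)\rfloor$. For an interval $I\subset[1,n]$, let $M(I)=\min_{i\in I}X_{[i,i+g)}$.

\begin{lemma}\label{ranks}
Fix $q$. Let $B_1,\dots,B_q\subset[1,n]$ be intervals of the same length, any two being separated by at least $2g$ positions. Each of the $q!$ strict orderings of $M(B_1),\dots,M(B_q)$ has probability $1/q!+o(1)$.
\end{lemma}

\begin{proof}
The $M(B_j)$ have a common law, with distribution function $F(y)=\Prob(M(B_1)\preceq y)$. By Lemma~\ref{noword}, its largest atom tends to $0$. So each $F(M(B_j))$ converges in law to a uniform variable. The $M(B_j)$ depend on intervals of positions at mutual distance at least $g$, so by \eqref{mix} the limits are jointly independent. Finally, $F(y)<F(y')$ implies $y\prec y'$.
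\end{proof}

For $1\le j<N$, let $I_j=((j-1)h,jh]$, and let $\chi_j$ be the indicator that some factor starts in $I_j$. Let $I_j''$ consist of the last $2g$ positions of $I_j$, and let $I'_j=I_j\setminus I''_j$. The interval $I_j$ contains $J$ intervals of length $2g$, separated by $2g$ positions, the last of which is $I''_j$. If $M(I_j)\ne M(I'_j)$, then $I''_j$ has the strictly smallest minimum among them. By Lemma~\ref{ranks}, this has probability at most $1/J+o(1)$.

Lemma~\ref{ranks} also applies to $I'_1,\dots,I'_{N-1}$. So, with probability at least $1-N/J-o(1)$, we have $M(I_j)=M(I'_j)$ for all $j$, and these words are distinct. Now $M(I_j)$ is the prefix of length $g$ of the smallest suffix of $X_{[1,n]}$ starting in $I_j$. On the above event, (L2) therefore shows that $\chi_j=1$ if and only if $M(I'_j)\prec M(I'_i)$ for all $i<j$. The record indicators of a uniform permutation are independent Bernoulli variables with parameters $1/j$. Since the $\chi_j$ do not depend on $J$, we may let $J\to\infty$, and conclude that $(\chi_j)_{j<N}$ converges in law to such variables.

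The points $-\log(U_1\cdots U_i)$ form a Poisson process of rate $1$. Hence the events that $\Sigma$ meets $[(j-1)/N,j/N)$ are also independent, with probabilities $1/j$. We can thus couple $\Sigma_n$ and $\Sigma$ so that the two families of indicators agree with probability $1-o(1)$. Both sets contain $1$, so their Hausdorff distance is then at most $2/N$ for large $n$. As $N$ is arbitrary, (ii) follows. \qed

\begin{proof}[Proof of Corollary \ref{cases}]
A fixed source with $\alpha(g)\to0$ is ergodic. If $X_1$ is not constant, each event $\{X_i=a\text{ for all }i\}$ therefore has probability $0$, and (i) holds. For independent letters, \eqref{mix} is trivial, and the probability in (i) lies between $\delta^n$ and $\delta^{n-1}$, where $\delta=\max_ap^{(n)}(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
For $k\ge2$, Rokhlin's lemma provides a set $B_k$ such that the sets $\sigma^{-i}B_k$, $1\le i\le k!$, are disjoint and have total probability at least $1-1/k$. As $\Prob(B_k)\le1/k!$, almost every $\xi$ lies in finitely many $B_k$. Let $\Phi(\xi)=-\max\{k:\xi\in B_k\}$, and $\Phi(\xi)=0$ if there is no such $k$. The source is ergodic and nonconstant, so (i) holds.

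Take $n=2\,k!$. With probability at least $1-1/k-n\sum_{j>k}1/j!=1-o(1)$, the smallest letter of $X_{[1,n]}$ is $-k$, and it occurs in the first half of the word. By (L2), its first occurrence starts a factor, and a later factor can only start at another occurrence of $-k$. Such occurrences are at least $k!$ apart. So some factor has length at least $n/2$ with probability $1-o(1)$. Under $\mathrm{PD}(1)$, the largest part is at least $1/2$ with probability $\log2<1$.
\end{proof}

\section{Proof of Theorem \ref{rate}}\label{proofrate}

\subsection{The position of the next cut}

Fix $m\ge2$ and an admissible word $f$, which stands for $X_{(m,n]}$. Let $\mathcal U$ be the set of nonterminal Lyndon words that are $\succeq\ell$, where $\ell$ is the first factor of $f$. If $f$ is a prefix of $\omega$, then $\mathcal U$ is the set of all nonterminal Lyndon words, by \eqref{larger}, or by convention when $f$ is empty. On $\{X_{(m,n]}=f\}$, the sequence $S$ visits $m$ if and only if the last factor of $X_{[1,m]}$ lies in $\mathcal U$. The length of this factor is then the next step of $S$.

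Let $Q(k,r)$ be the sum of $p(wf)$ over the words $w\in\A^m$ whose last factor $s$ satisfies
\[
s\in\mathcal U,\qquad |s|=k,\qquad r(s)=r .
\]
It vanishes unless $r<k\le m$ and, by \eqref{larger} and Lemma~\ref{terminal}, $r\le r(f)$.

\begin{lemma}[Sliding lemma]\label{slide}
For $r<m$, and all $k,k'\in(r,m]$,
\[
Q(k,r)\le C\,p(f)\,x_re^{-cmx_r},\qquad
|Q(k,r)-Q(k',r)|\le C\gamma^{\Delta}\,p(f)\,x_re^{-cmx_r},
\]
where $\Delta=\min(k-r,\,m-k,\,k'-r,\,m-k')$.
\end{lemma}

\begin{proof}
Write $x=x_r$. Let $\mathcal E$ be the set of admissible words $w$ counted by $Q(k,r)$. Each of them lies in $\M_s\subset\mathcal N_r$, and subwords of words of $\mathcal N_r$ are in $\mathcal N_r$. Cutting $wf$ into pieces and using Lemmas~\ref{basic}(a) and~\ref{avoid}, we get, for any set $\mathcal Y$ of words of length $l$ and any fixed position,
\begin{equation}\label{cut}
\sum_{w}p(wf)\le C\,p(f)\,e^{-c(m-l)x}\sum_{y\in\mathcal Y}p(y).
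\end{equation}
Here $w$ runs over the words of $\mathcal N_r\cap\A^m$ in which an element of $\mathcal Y$ occurs at that position. The analogous bound holds with two disjoint prescribed subwords. Taking $\mathcal Y=\{\omega_{[1,r]}\}$ and using $rx\le C$ gives the first inequality, and also the second one if $\Delta<3$. From now on $j=\lfloor\Delta/3\rfloor\ge1$. Note that $6j\le m$.

\smallskip\noindent\emph{Step 1: a product set.} Let $\mathcal V$ be the set of $v\in\mathcal U$ such that $r(v)=r$, $r+j\le|v|\le r+2j$, and no proper Lyndon prefix of $v$ has length $\ge r+j$. This set does not depend on $k$. It is a prefix code whose elements begin with $\omega_{[1,r]}$, so
\begin{equation}\label{massV}
\sum_{v\in\mathcal V}p(v)\le x,\qquad \max_{v\in\mathcal V}p(v)\le Cx\beta^j .
\end{equation}
Let $\mathcal E'$ be the set of admissible words $u'vu$ of length $m$, with $v\in\mathcal V$, $u',u\in\M_v$ and $|u'|=m-k$. This decomposition is unique, and $\mathcal E'\subset\mathcal N_r$. Call $w\in\mathcal N_r\cap\A^m$ \emph{exceptional} if its suffix $s$ of length $k$ begins with $\omega_{[1,r]}$ and one of the following holds:
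\begin{itemize}
\item[(E1)] $s$ begins with some $v\in\mathcal V$ that also occurs at another position of $w$;
\item[(E2)] $s_{[1,r+2j]}$ has a period $d$ with $r<d<r+j$;
\item[(E3)] $s$ and $f$ have a common prefix of length $r+j$.
\end{itemize}
We claim that $\mathcal E$ and $\mathcal E'$ have the same nonexceptional words.

Let $w=u'vu\in\mathcal E'$ be nonexceptional. Since $w\in\M_v$, every nonempty suffix of $w$ other than $s=vu$ is $\succeq v$. By (E1) it does not begin with $v$, so it is larger than $s$. Thus $s$ is the last factor of $w$. It begins with $v$, so $s\in\mathcal U$, $r(s)=r$, and $w\in\mathcal E$.

Conversely, let $w=u's\in\mathcal E$ be nonexceptional. Let $d$ be the length of the first factor of $s'=s_{[1,r+2j]}$. By Lemma~\ref{terminal}, $d>r$. Suppose that $d<r+j$. Then $s'_{(d,r+2j]}\prec s'$ by (L2), whereas $s_{(d,k]}\succ s$ because $s$ is Lyndon. This forces $s'_{(d,r+2j]}$ to be a prefix of $s'$, which is (E2). Hence $s$ has a Lyndon prefix with length in $[r+j,r+2j]$. Let $v$ be the shortest one, and write $s=vu$. If $v\notin\mathcal U$, then $v\prec\ell\preceq s$, so $v$ is a prefix of $\ell$, which gives (E3). Thus $v\in\mathcal V$. The factors of $u'$ and the nonempty suffixes of $u$ are all $\succeq s\succeq v$. So $w\in\mathcal E'$, and the claim is proved.

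\smallskip\noindent\emph{Step 2: exceptional words.} We bound their contribution to $\sum_wp(wf)$. In case (E1), the two occurrences are disjoint by (L1), the second has at most $m$ possible positions, and $m-2|v|\ge m/3-2r$. By \eqref{cut} and \eqref{massV}, the contribution is at most
\[
C\,p(f)\,m\,e^{-cmx/3}\sum_{v\in\mathcal V}p(v)^2\le C\,p(f)\,\beta^jx\cdot mx\,e^{-cmx/3}.
\]
The factor $mx$ is absorbed by decreasing $c$. In case (E2), for each $d$, the word $s_{[1,r+2j]}$ is determined by its first $d$ letters, which are followed by more than $j$ others. By Lemma~\ref{basic}, the possible words have total probability at most $Cjx\beta^j$. In case (E3), $s_{[1,r+j]}$ is a single prescribed word, of probability at most $Cx\beta^j$. By \eqref{cut}, the three cases together contribute at most $C\gamma^jp(f)xe^{-cmx}$.

\smallskip\noindent\emph{Step 3: sliding.} By (R1),
\[
\sum_{w\in\mathcal E'}p(wf)=\sum_{v\in\mathcal V}\pi\,W_{m-k}(v)\,T_v\,W_{k-|v|}(v)\,T_f\,\e .
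\]
The indices $i=m-k$ and $i'=k-|v|$ are both at least $j$. Decrease $c$ so that $\gamma^{1/2}\le e^{-c}$. Proposition~\ref{pole} gives
\begin{align*}
\norm{W_i(v)T_vW_{i'}(v)-\lambda_v^{i+i'}A_vT_vA_v}
&\le Cp(v)\bigl(\gamma^ie^{-ci'x}+\gamma^{i'}e^{-cix}\bigr)\\
&\le Cp(v)\,\gamma^{j/2}e^{-c(i+i')x}.
\end{align*}
Moreover $i+i'=m-|v|\ge2m/3-r$. Using \eqref{massV} and Steps 1 and 2, and adjusting the constants, we obtain
\[
Q(k,r)=\sum_{v\in\mathcal V}\lambda_v^{m-|v|}\,\pi A_vT_vA_vT_f\e+O\bigl(\gamma^jp(f)\,xe^{-cmx}\bigr).
\]
The same formula holds for $k'$, with the same main term.
\end{proof}

\begin{prop}\label{step}
Let $Q_{m,f}(k)=\sum_rQ(k,r)$. There is a number $\bar Q_{m,f}\ge0$ such that
\[
\sum_{k=1}^m\Bigl|Q_{m,f}(k)-\bar Q_{m,f}\,\ind_{k>\Lambda(m)}\Bigr|\le\frac Cm\,p(f)\,e^{-cmx_{r(f)}} .
\]
\end{prop}

\begin{proof}
For $r<m$, let $\bar Q_r=Q(k^*,r)$, where $k^*\in(r,m]$ maximizes $\min(k-r,m-k)$. By Lemma~\ref{slide}, both $\bar Q_r$ and $\sum_{k=1}^m|Q(k,r)-\bar Q_r\ind_{k>r}|$ are at most $Cp(f)x_re^{-cmx_r}$. Replacing $\ind_{k>r}$ by $\ind_{k>\Lambda(m)}$ costs at most $|r-\Lambda(m)|\bar Q_r$. Only $r\le r(f)$ contribute, and for these $e^{-cmx_r}\le e^{-cmx_{r(f)}/2}e^{-cmx_r/2}$. Take $\bar Q_{m,f}=\sum_r\bar Q_r$, and sum over $r$ with Lemma~\ref{basic}(c).
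\end{proof}

\subsection{Comparison with stick-breaking}

The theorem is trivial for bounded $b$. As $\Lambda(m)=O(\log m)$, we may assume that $\Lambda(m)<m$ for $m>b$.

A \emph{history} is a decreasing sequence $h=(s_0,\dots,s_i)$ of integers whose last term $m=m(h)$ exceeds $b$. Let $\mu(h)$ be the probability that $S$ begins with $h$, and $\mu(h,k)$ the probability that it begins with $(h,m-k)$. Let $\hat\mu(h)$ be the probability that $\hat S$ begins with $h$. When $S$ visits $m$, its history up to $m$ can be read on the factorization of $f=X_{(m,n]}$. So $\mu(h,k)$ is the sum of $Q_{m,f}(k)$ over a set of words $f\in\A^{n-m}$ that depends only on $h$, and these sets are disjoint for distinct histories ending at $m$. Let $\bar\mu(h)$ be the corresponding sum of the $\bar Q_{m,f}$, and set
\[
\varepsilon(h)=\sum_{k=1}^m\bigl|\mu(h,k)-\bar\mu(h)\ind_{k>\Lambda(m)}\bigr| .
\]
The words $f\in\A^{n-m}$ with $r(f)=r<\infty$ have total probability at most $x_r$, and the only one with $r(f)=\infty$ has probability $x_{n-m}$. By Proposition~\ref{step} and Lemma~\ref{basic},
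\begin{equation}\label{errors}
\sum_h\varepsilon(h)\le\sum_{m=b+1}^n\frac Cm\Bigl(x_{n-m}+\sum_{r\ge0}x_re^{-cmx_r}\Bigr)\le\sum_{m=b+1}^n\frac Cm\Bigl(\beta^{n-m}+\frac1m\Bigr)\le\frac Cb .
\end{equation}

Call a step of size $k$ from a state $m>b$ \emph{short} if $k\le\Lambda(m)$. Let $Z$ be the number of short steps of $\hat S$. Started from $N>b$, the chain $\hat S$ visits each $m<N$ with probability $1/(m+1)$. Therefore
\begin{equation}\label{short}
\E[Z\mid\hat S_0=N]=\frac{\Lambda(N)}N+\sum_{b<m<N}\frac{\Lambda(m)}{m(m+1)}=\frac{\Lambda(b)+O(1)}b ,
\end{equation}
uniformly in $N$. The last equality uses Lemma~\ref{basic}(c) and $\frac1N+\sum_{b<m<N}\frac1{m(m+1)}=\frac1{b+1}$. Also $\Prob(\hat S_0\le b)\le\sum_{r\ge n/2}x_r=O(b^{-2})$. Hence $\E Z=(\Lambda(b)+O(1))/b$.

\smallskip\noindent\emph{Upper bound.} Let $\mu(h)>0$, and let $\delta(h)$ be the total variation distance between the conditional law of the next step of $S$ and the uniform law on $\{1,\dots,m\}$. Since $\mu(h)=\sum_k\mu(h,k)\le m\bar\mu(h)+\varepsilon(h)$, we have
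\[
\delta(h)=\sum_{k=1}^m\Bigl(\frac1m-\frac{\mu(h,k)}{\mu(h)}\Bigr)_+\le\frac{\Lambda(m)}m+\frac{2\varepsilon(h)}{\mu(h)} .
\]
Take $\hat S_0=S_0$, and couple each step maximally as long as the two sequences agree. They both begin with $h$ with probability at most $\min(\mu(h),\hat\mu(h))$. Thus
\[
d_{TV}(S^b,\hat S^b)\le\sum_h\hat\mu(h)\frac{\Lambda(m(h))}{m(h)}+2\sum_h\varepsilon(h)=\E Z+O(1/b).
\]

\smallskip\noindent\emph{Lower bound.} By \eqref{errors}, $S$ makes a short step with probability $O(1/b)$. By the Markov property and \eqref{short}, $\E\binom Z2=O(b^{-2}\log^2b)$. So $\hat S$ makes a short step with probability at least $\E Z-\E\binom Z2=\E Z-O(1/b)$. Making a short step is an event determined by the stopped sequence, so $d_{TV}(S^b,\hat S^b)\ge\E Z-O(1/b)$. \qed

\begin{proof}[Proof of Corollary \ref{ordered}]
As $\sum_rx_r<\infty$, $\tau$ is finite almost surely, and by stationarity $\tau_n$ converges in law to $\tau$. By Lemma~\ref{terminal}, the terminal factors are determined by $\tau_n=n-S_0$. For fixed $t$ and $d$, conditionally on $\hat S_0=n-t$, the vector $(\hat S_1,\dots,\hat S_d)/n$ converges in law to $(U_1,\dots,U_1\cdots U_d)$. In particular $\Prob(\hat S_d\le\sqrt n)\to0$. Theorem~\ref{rate}, with $b=\lfloor\sqrt n\rfloor$, transfers the joint convergence from $\hat S$ to $S$.
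\end{proof}

\section{Statistics of long subwords: proofs}\label{appendix}

\subsection{Long runs: proof of Lemma \ref{runs}}

Let $a=a_n$ be any letter, and let $\phi(k)=p(a^k)$. The events $\{X_{[i,i+k)}=a^k,\ X_{i+k}\ne a\}$, $1\le i\le k$, are disjoint, and each has probability $\phi(k)-\phi(k+1)$. This difference is thus at most $1/k$, and $\phi(k)-\phi(k+g)\le g/k$.

Suppose that $X_{[1,k]}=X_{(k+g,2k+g]}=a^k$. Then either $X_{[1,2k]}=a^{2k}$, or $X_{[1,k+g]}\ne a^{k+g}$. Hence
\[
\phi(k)^2\le\phi(2k)+g/k+\alpha_n(g).
\]
Let $k$ be of order $n$, take $g=\lfloor\eta n\rfloor$, and let $n\to\infty$, then $\eta\to0$. We find that $\phi(2k)\to0$ implies $\phi(k)\to0$. By (i), $\phi(2^J\lfloor\varepsilon n\rfloor)\to0$ when $2^J\varepsilon>1$, and $J$ applications of this implication give the result.

\subsection{Long subwords: proof of Lemma \ref{noword}}

A word with least period $d$ cannot occur at two positions less than $d$ apart. By stationarity,
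\begin{equation}\label{period}
\text{a word with least period $d$ has probability at most }1/d .
\end{equation}
Let $w=w_n$ have length at least $\varepsilon n$. Set $k=\lfloor\varepsilon n/3\rfloor$, $v=w_{[1,k]}$ and $v'=w_{(2k,3k]}$. By passing to subsequences, it is enough to treat the two cases below.

\smallskip\noindent\emph{Case 1: the least periods of $v$ and $v'$ are both at least $\eta n$, for some $\eta>0$.} For a large fixed $J$, cover $[1,n]$ by $J$ intervals $I$ of length at most $2n/J\le k/2$. If $w$ occurs at a position of $I$, then $v$ occurs at a position of $I$ and $v'$ at a position of $I+2k$. By \eqref{period}, each of these two events has probability at most $2/(J\eta)$. They depend on letters at distance at least $k/2$ from each other. So $w$ occurs at a position of $[1,n]$ with probability at most $4/(J\eta^2)+o(1)$, and $J$ is arbitrary.

\smallskip\noindent\emph{Case 2: one of $v$, $v'$ has least period $d=o(n)$.} This word is a prefix of $u^\infty=uu\dots$, where $|u|=d$ and the $d$ rotations of $u$ are distinct. Let $h=\lfloor k/2\rfloor$. If $w$ occurs at a position of $[1,n]$, this periodic part of $w$ covers one of a bounded number of intervals $(ih,(i+1)h]$. It thus suffices to prove that $X_{[1,h]}$ is a prefix of one of the $d$ shifts of $u^\infty$ with probability $o(1)$.

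For $d=1$, this is Lemma~\ref{runs}. For $d\ge2$, divide the shifts into two classes, each with at most $2d/3$ elements. Fix $J$, and choose $J$ intervals of length $2d$ in $[1,h]$, at mutual distance at least $h/(2J)$. A subword of $u^\infty$ of length $2d$ has least period $d$, since a smaller period would make two rotations of $u$ equal. By \eqref{period}, on a given interval, $X$ agrees with some shift in a given class with probability at most $2/3$. By \eqref{mix}, the probability to be bounded is at most $2(2/3)^J+o(1)$, and $J$ is arbitrary.

\subsection{Basic estimates: proof of Lemma \ref{basic}}

By (R1) and (R2), $|\pi T_uT^gT_v\e-p(u)p(v)|\le C\theta^gp(u)p(v)$. Summing over the words $u$ and $v$ that make up $A$ and $B$ gives (a).

Choose $g$ with $(1+C\theta^g)\max_ap(a)<1$. Applying (a) repeatedly to the letters of $w$ at the positions divisible by $g+1$ gives the first part of (b). The rest of (b) follows from it and from (a).

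For (c), the inequality $x_{\Lambda(b)+j}\le C\beta^j/b$ gives the first statement. Let $\Lambda=\Lambda(m)$. By (b), $mx_r\le C\beta^{r-\Lambda}$ for $r\ge\Lambda$. For $r<\Lambda$ we have $1<mx_{\Lambda-1}\le C\beta^{\Lambda-r}mx_r$. Since $ye^{-\eta y}=O_\eta(\min(y,1/y))$, in both cases $mx_re^{-\eta mx_r}=O_\eta(\beta^{|r-\Lambda|})$. The second statement follows.

\subsection{Avoiding the smallest word: proof of Lemma \ref{avoid}}

Let $x=x_{r+1}$ and $h=\lceil1/x\rceil$. Let $Y$ count the positions in $[1,h]$ at which $\omega_{[1,r+1]}$ occurs, so that $1\le\E Y\le2$. By Lemma~\ref{basic}(a) and (b), occurrences at two given positions at distance $k\ge1$ have joint probability at most $Cx_{\min(k,r+1)}\,x\le C(\beta^k+x)x$. Hence
\[
\E Y^2\le hx+Chx\sum_{k\le h}(\beta^k+x)\le C .
\]
So $\Prob(Y>0)\ge(\E Y)^2/\E Y^2\ge c_0$, with $c_0>0$ independent of $r$.

Choose $g$ such that $(1+C\theta^g)(1-c_0)\le1-c_0/2$, where $C$ is the constant of Lemma~\ref{basic}(a). The interval $[1,i]$ contains $q=\lfloor i/(h+r+g)\rfloor$ windows of $h+r$ positions, separated by gaps of length $g$. By Lemma~\ref{basic}(a), the probability that $\omega_{[1,r+1]}$ appears in none of them is at most $(1-c_0/2)^q$. Finally, $h+r+g\le C/x_r$ by (R3) and Lemma~\ref{basic}(b), which completes the proof.

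\end{document}
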